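\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\rn{{\mathbb R^n}}
\def\bu{{\bf u}}
\def\br{{\bf r}}
\def\E{\mathcal E}
\def\hh{{\mathcal H}^{n-1}}
\def\ep{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Sharp Sobolev inequalities for the symmetric gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal constants are determined in Sobolev inequalities for the symmetric gradient $\E\bu$. In every dimension, we find the best constant and all extremals in the embedding of fields of bounded deformation into $L^{n/(n-1)}$, when strain is measured by $(|\E\bu|^2+(\dv\bu)^2)^{1/2}$. For the Euclidean norm, we find the best constant for incompressible plane fields if $1\le p\le 4/3$. We do the same for the trace-free symmetric gradient of irrotational fields in every dimension, in an explicit range of $p$. This yields the sharp bound for $\|\nabla\psi\|_{L^{2n/(n-2)}}$ by $\|\Delta\psi\|_{L^2}$ when $n\geq 5$. The inequalities for the symmetric gradient have versions in arbitrary open sets, with a boundary term whose constant is optimal as well. The proofs apply mass transportation to a positive matrix field, built from $\bu$, whose divergence involves no derivatives other than $\E\bu$.
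\end{abstract}

\noindent{\it Mathematics Subject Classifications:} 46E35, 26D10, 49Q22.

\noindent{\it Key words and phrases:} symmetric gradient, optimal constants, bounded deformation, isoperimetric inequality, mass transportation, irregular domains.

\section{Introduction}\label{sec1}

The energies of linearized elasticity, of plasticity and of non-Newtonian fluids do not control the whole gradient of a displacement or velocity field $\bu:\rn\to\rn$, $n\geq2$. They control its symmetric part
$$\E\bu=\tfrac12\big(\nabla\bu+(\nabla\bu)^T\big).$$
The inequality that turns a bound on such an energy into a bound on $\bu$ is
\begin{equation}\label{sob}
\|\bu\|_{L^{p^*}(\rn)}\le C\|\E\bu\|_{L^p(\rn)},\qquad 1\le p<n,\quad p^*=\tfrac{np}{n-p}.
\end{equation}
If $p>1$, it follows from Korn's inequality. If $p=1$, Korn's inequality is false \cite{Or}, and \eqref{sob} is a theorem of Strauss \cite{St}. In this case it extends to the space $BD(\rn)$ of integrable fields for which $\E\bu$ is a finite measure \cite{Te}.

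Much is known about which variants of \eqref{sob} hold. There are results for general operators \cite{VS}, Lorentz norms \cite{SV}, Frostman measures \cite{GRV} and rearrangement-invariant norms \cite{BC}. Our starting point is the theorem of Cianchi and Maz'ya \cite{CM} that, for $1<p<n$,
\begin{equation}\label{CM}
\|\bu\|_{L^{p^*}(\Omega)}\le c_1\|\E\bu\|_{L^p(\Omega)}+c_2\|\bu\|_{L^k(\partial\Omega)},\qquad k=\tfrac{p(n-1)}{n-p},
\end{equation}
in every open set $\Omega$, with constants depending only on $n$ and $p$.

For the full gradient, these inequalities are known in sharp form. Let $S_{n,p}$ be the largest constant such that
\begin{equation}\label{scalar}
S_{n,p}\|f\|_{L^{p^*}(\rn)}\le\|\nabla f\|_{L^p(\rn)}
\end{equation}
for scalar functions $f\in C_0^\infty(\rn)$, and let $\omega_n$ be the volume of the unit ball. The equality $S_{n,1}=n\omega_n^{1/n}$ is the isoperimetric theorem \cite{FF,Ma}. For $p>1$, Aubin and Talenti \cite{Au,Ta} showed that $S_{n,p}$ is attained at
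\begin{equation}\label{U}
U(y)=(1+|y|^{p'})^{-\frac{n-p}p},\qquad p'=\tfrac p{p-1}.
\end{equation}
The best constants in the scalar version of \eqref{CM} are due to Maz'ya \cite{Ma} for $p=1$, and to Maggi and Villani \cite{MV} for $p>1$.

We know of no corresponding result for the symmetric gradient. Since $\E\bu$ does not bound $\nabla|\bu|$ pointwise, the coarea formula and symmetrization do not apply. Nor does Korn's inequality help: its constant, for which nearly optimal bounds are given in \cite{Ca}, blows up as $p\to1$.

In this paper we obtain three families of sharp inequalities. Best constants depend on how matrices are measured. We write $|M|$ for the Euclidean norm of a symmetric matrix $M$, and set
$$|M|_\lambda=\big(|M|^2+\lambda(\tr M)^2\big)^{1/2},\qquad M^D=M-\tfrac1n(\tr M)I .$$
Up to a factor, $|M|_\lambda^2$ is the energy density of an isotropic elastic material.

The first result is an isoperimetric theorem in $BD(\rn)$, for every $n\geq2$:
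\begin{equation}\label{main1}
\|\bu\|_{L^{\frac n{n-1}}(\rn)}\le K_n\int_\rn|\E\bu|_1,\qquad K_n=\frac{\sqrt2}{n(2\omega_n)^{1/n}}.
\end{equation}
For $n=2$, the norm $|\cdot|_1$ is the von Mises dissipation in plane stress. For $n=3$, it corresponds to Poisson's ratio $1/3$. The constant $K_n$ is optimal, and we determine all cases of equality. If $n\geq3$, an extremal is the translation, along its axis, of a spheroid twice as long as it is wide. If $n=2$, there is also a family of rotating ovals.

The second result concerns incompressible plane fields, with the Euclidean norm:
\begin{equation}\label{main2}
\|\bu\|_{L^{p^*}(\R^2)}\le\frac{\sqrt{2-p}}{S_{2,p}}\,\|\E\bu\|_{L^p(\R^2)}\qquad\hbox{if $\dv\bu=0$ and $1\le p\le\tfrac43$.}
\end{equation}
Equality holds for an explicit vortex. If $p<4/3$, the same constant is optimal for all plane fields, in the norm $|\cdot|_\lambda$, whenever $\lambda\geq p/(4-3p)$.

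The third result holds for irrotational fields in every dimension, and involves only the trace-free part $\E^D\bu$ of $\E\bu$:
\begin{equation}\label{main3}
\|\bu\|_{L^{p^*}(\rn)}\le\sqrt{\frac n{n-1}}\,\frac{(1-\frac pn)^{1-\frac1n}}{S_{n,p}}\,\|\E^D\bu\|_{L^p(\rn)},
\end{equation}
provided that
\begin{equation}\label{pn}
1\le p\le p_n:=n-\frac{n(n-1)}{1+\sqrt{2n(n-1)}}.
\end{equation}
Equality holds for an explicit radial field. When $n\geq5$, the exponent $p=2$ is allowed, and gives the best constant in the inequality $\|\nabla\psi\|_{L^{2n/(n-2)}}\le C\|\Delta\psi\|_{L^2}$.

Each of \eqref{main1}--\eqref{main3} has a version of the type \eqref{CM}, in arbitrary open sets, in which both constants are optimal.

Some restriction on $p$ is necessary. Inequalities \eqref{main2} and \eqref{main3} fail for $p$ close to $n$, and \eqref{main3} fails for $n=3$, $p=2$. We do not locate the exact thresholds. We also leave open the best constant in \eqref{sob} for the Euclidean norm and unconstrained fields. For incompressible fields with $p=1$ and $n\geq3$, we show only that $K_n$ is nearly optimal: within $2\%$ if $n=3$, and within a factor $1+O(1/n)$ in general.

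Our approach rests on an elementary observation. The matrix field
$$|\bu|^kI+k|\bu|^{k-2}\bu\otimes\bu$$
is the Hessian of a convex function, evaluated at $\bu$. Hence it is positive semi-definite, and its divergence contains $\nabla\bu$ only through $\E\bu$. This takes the place of the pointwise bound for $\nabla|\bu|$. Nonlinear fields whose divergence sees only part of the gradient are familiar, as entropies, from the work of Jin and Kohn \cite{JK} on the Aviles--Giga functional.

We then test this matrix field against a Brenier map. That step is not new in itself. For $p=1$ it is Serre's sharp compensated integrability inequality \cite{Se}, a relative of Gromov's proof of the isoperimetric inequality \cite{Gr,FMP}. For $p>1$ we combine it with the arguments of Cordero-Erausquin, Nazaret and Villani \cite{CNV} and of \cite{MV}. What is new is the application to $\E\bu$, and the fact that nothing is lost along the way in the three situations above.

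\section{A divergence identity}\label{sec2}

Throughout, $1\le p<n$ and $k=\frac{p(n-1)}{n-p}$, so that
\begin{equation}\label{exp}
\tfrac{nk}{n-1}=p^*,\qquad\hbox{and}\qquad(k-1)p'=p^*\ \hbox{ if $p>1$.}
\end{equation}
We set $\hat v=v/|v|$ and $v\odot\xi=\frac12(v\otimes\xi+\xi\otimes v)$, and denote by $B_R$ the open ball of radius $R$ centered at $0$. Given $b>-1$, a vector $v\neq0$ and a symmetric matrix $M$, define
\begin{align}
A_b(v)&=|v|^k(I+b\,\hat v\otimes\hat v),\label{A}\\
\Gamma_b(v,M)&=\tfrac1k\Big[(k+b)M\hat v+b\big(\tr M+(k-2)M\hat v\cdot\hat v\big)\hat v\Big].\label{Gamma}
\end{align}
Both are set equal to $0$ if $v=0$. The matrix $A_b(v)$ is positive semi-definite, and
\begin{equation}\label{det}
\det A_b(v)=(1+b)|v|^{nk}.
\end{equation}
A field is called irrotational if $\nabla\bu=\E\bu$ in the sense of distributions. We say that $b$ is \emph{admissible} for $\bu$ if either $b=k$, or $\bu$ is irrotational.

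Let $\Omega$ be any open set in $\rn$. We denote by $V^p(\Omega)$ the class of fields $\bu$ which are continuous in $\overline\Omega$, have bounded support, and satisfy
$$|\E\bu|\in L^p(\Omega),\qquad\int_{\partial\Omega}|\bu|^k\,d\hh<\infty .$$
For such a field, $\partial\Omega$ has finite $\hh$-measure near each of its points where $\bu\neq0$. Thus $\Omega$ has finite perimeter near each such point \cite[Proposition 3.62]{AFP}. There, the reduced boundary $\partial^*\Omega\subset\partial\Omega$ and its outer normal $\nu$ are defined. Integrals over $\partial^*\Omega$ are extended to those points only.

\begin{theorem}\label{identity}{\bf [Divergence identity]}
Let $\Omega$ be any open set in $\rn$, let $\bu\in V^p(\Omega)$, and let $b$ be admissible for $\bu$. Then, for every $\Psi\in C^1(\rn,\rn)$,
\begin{equation}\label{id}
\int_\Omega A_b(\bu):\nabla\Psi\,dx=-k\int_\Omega|\bu|^{k-1}\Gamma_b(\bu,\E\bu)\cdot\Psi\,dx+\int_{\partial^*\Omega}A_b(\bu)\nu\cdot\Psi\,d\hh .
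\end{equation}
\end{theorem}

\begin{proof}
For $v\neq0$,
$$\partial_l(A_b)_{ij}(v)=|v|^{k-1}\big[k\delta_{ij}\hat v_l+b(\delta_{il}\hat v_j+\delta_{jl}\hat v_i)+b(k-2)\hat v_i\hat v_j\hat v_l\big].$$
Hence, if $M$ is symmetric,
\begin{equation}\label{contr}
\sum_{j,l}\partial_l(A_b)_{ij}(v)M_{jl}=k|v|^{k-1}\Gamma_b(v,M)_i .
\end{equation}
Notice also that $A_k$ is the Hessian of the function $|v|^{k+2}/(k+2)$.

Let $\chi$ be a smooth function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $\delta>0$, set
$$A^\delta(v)=\nabla^2\Big(\chi\big(\tfrac{|v|}\delta\big)\tfrac{|v|^{k+2}}{k+2}\Big)\ \hbox{ if $b=k$,}\qquad A^\delta(v)=\chi\big(\tfrac{|v|}\delta\big)A_b(v)\ \hbox{ otherwise.}$$
The function $A^\delta$ is smooth. It vanishes for $|v|\le\delta$ and equals $A_b$ for $|v|\geq2\delta$. Moreover, $|A^\delta|\le C|v|^k$ and $|\nabla A^\delta|\le C|v|^{k-1}$, uniformly in $\delta$. We claim that, in the sense of distributions in $\Omega$,
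\begin{equation}\label{chain}
\big(\dv A^\delta(\bu)\big)_i=\sum_{j,l}\partial_lA^\delta_{ij}(\bu)\,(\E\bu)_{jl}.
\end{equation}
If $\bu$ is smooth, the left-hand side equals $\sum_{j,l}\partial_lA^\delta_{ij}(\bu)\,\partial_ju_l$. When $b=k$, the first factor is symmetric in $(j,l)$. When $\bu$ is irrotational, so is the second. Either way, \eqref{chain} follows. The general case is obtained by mollification, since the mollified fields converge locally uniformly, and their symmetric gradients converge in $L^1_{\rm loc}(\Omega)$.

The field $\Phi=A^\delta(\bu)\Psi$ is thus uniformly continuous in $\overline\Omega$, has bounded support, and $\dv\Phi\in L^1(\Omega)$. Let us show that
\begin{equation}\label{GG}
\int_\Omega\dv\Phi\,dx=\int_{\partial^*\Omega}\Phi\cdot\nu\,d\hh .
\end{equation}
The set $K=\partial\Omega\cap\{|\bu|\geq\delta\}$ is compact, and $\hh(K)<\infty$. Given $\ep>0$, cover $K$ by finitely many open balls with centers $x_i\in K$ and radii $\ep>r_1\geq r_2\geq\cdots$, such that $\sum_ir_i^{n-1}$ is bounded independently of $\ep$. Set
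$$\eta_i(x)=\min\big\{1,(2-|x-x_i|/r_i)_+\big\},\qquad\zeta_i=\max_{j\le i}\eta_j-\max_{j<i}\eta_j,\qquad\zeta=\sum_i\zeta_i,$$
with $\zeta_1=\eta_1$. Then $\zeta_i\geq0$, $\zeta_i=0$ if $|x-x_i|\geq2r_i$, and $|\nabla\zeta_i|\le2/r_i$. Also $\zeta\le1$, with equality near $K$. Since $(1-\zeta)\Phi$ has compact support in $\Omega$,
\begin{align*}
\int_\Omega(1-\zeta)\dv\Phi\,dx&=\sum_i\int_\Omega\Phi\cdot\nabla\zeta_i\,dx=\sum_i\Phi(x_i)\cdot\int_\Omega\nabla\zeta_i\,dx+o(1)\\
&=\sum_i\Phi(x_i)\cdot\int_{\partial^*\Omega}\zeta_i\nu\,d\hh+o(1)=\int_{\partial^*\Omega}\Phi\cdot\nu\,d\hh+o(1)
\end{align*}
as $\ep\to0$. The errors are bounded by the modulus of continuity of $\Phi$, multiplied by $C\sum_ir_i^{n-1}+\hh(\partial\Omega\cap\{|\bu|>\delta/2\})$. As $\zeta\to0$ pointwise in $\Omega$, we get \eqref{GG}.

Now insert \eqref{chain} in \eqref{GG} and let $\delta\to0$. Equation \eqref{id} follows from \eqref{contr} and dominated convergence.
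\end{proof}

The next lemma compares $\Gamma_b$ with norms that do not depend on $v$.

\begin{lemma}\label{algebra}
Let $v\in\rn$, and let $M$ be a symmetric matrix.
\begin{itemize}
\item[\rm(i)] If $p=1$, then $|\Gamma_1(v,M)|\le\sqrt2\,|M|_1$. Moreover, $|A_1(v)\nu|=\sqrt2\,|v\odot\nu|_1$ for every unit vector $\nu$.
\item[\rm(ii)] If $n=2$, $p<\frac43$ and $\lambda\geq\frac p{4-3p}$, then $|\Gamma_k(v,M)|\le\sqrt2\,|M|_\lambda$. If $\tr M=0$, the same holds for $p\le\frac43$ and $\lambda=0$.
\item[\rm(iii)] If $p\le p_n$, then $|\Gamma_{-p/n}(v,M)|\le\frac{n-p}{\sqrt{n(n-1)}}\,|M^D|$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $v\neq0$. Set $m=M\hat v\cdot\hat v$, $\xi=M\hat v-m\hat v$ and $t=\tr M$. Let $M'$ be the restriction of the quadratic form $M$ to the hyperplane orthogonal to $v$. Then $|M|^2=m^2+2|\xi|^2+|M'|^2$, and
\begin{equation}\label{modG}
k^2|\Gamma_b(v,M)|^2=(k+b)^2|\xi|^2+\big((k+b(k-1))m+bt\big)^2.
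\end{equation}
In particular, $|\Gamma_k(v,M)|^2=4|\xi|^2+(km+t)^2$.

(i) Here $k=1$, and $2|M|_1^2-|\Gamma_1(v,M)|^2=2|M'|^2+(t-m)^2\geq0$. Furthermore,
$$|A_1(v)\nu|^2=|v|^2+3(v\cdot\nu)^2=2|v\odot\nu|_1^2 .$$

(ii) Set $d=m-t/2$. Then $2|M|_\lambda^2=4|\xi|^2+4d^2+(1+2\lambda)t^2$. By the Cauchy--Schwarz inequality,
$$(km+t)^2=\big(kd+(1+\tfrac k2)t\big)^2\le\Big(\frac{k^2}4+\frac{(1+k/2)^2}{1+2\lambda}\Big)\big(4d^2+(1+2\lambda)t^2\big).$$
Since $k=\frac p{2-p}$, the first factor on the right is at most $1$ when $k<2$ and $\lambda\geq\frac k{2-k}=\frac p{4-3p}$. If $t=0$, it suffices that $k\le2$, that is, $p\le\frac43$.

(iii) Let $b=-p/n=-k/(k+n-1)$. Then $\Gamma_b(v,I)=0$, so we may assume that $t=0$. Equation \eqref{modG} becomes
$$|\Gamma_b(v,M)|^2=\Big(1-\frac{n-p}{n(n-1)}\Big)^2|\xi|^2+\Big(\frac{n-p}{n-1}\Big)^2m^2 .$$
As $\tr M'=-m$, we have $|M|^2\geq2|\xi|^2+\frac n{n-1}m^2$. The conclusion follows if
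$$1-\frac{n-p}{n(n-1)}\le\frac{\sqrt2\,(n-p)}{\sqrt{n(n-1)}},$$
and this is the condition $p\le p_n$.
\end{proof}

\section{A transport inequality and an ensuing general principle}\label{sec3}

Let $\varphi$ be a convex function in $\rn$. Its distributional Hessian is a positive semi-definite matrix-valued measure. We denote by $\nabla^2_a\varphi$ the density of its absolutely continuous part, by $\nabla_s^2\varphi$ its singular part, and by $\Delta_s\varphi$ the trace of the latter. A subscript $\ep$ stands for convolution with a standard radial mollifier. Recall that $\nabla\varphi_\ep\to\nabla\varphi$ and $\nabla^2\varphi_\ep\to\nabla^2_a\varphi$ a.e.\ as $\ep\to0$.

We use the following theorem of Brenier and McCann \cite{Br,Mc1,Mc2}. Let $\rho$ and $g$ be nonnegative integrable functions with the same positive integral, and let $g=0$ outside $B_R$. Then there is a convex function $\varphi:\rn\to\R$, with $|\nabla\varphi|\le R$, such that
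\begin{equation}\label{push}
\int_\rn h(\nabla\varphi)\rho\,dx=\int_\rn h\,g\,dy
\end{equation}
for every Borel function $h\geq0$, and
\begin{equation}\label{MA}
g(\nabla\varphi)\det\nabla_a^2\varphi=\rho\qquad\hbox{a.e.\ in $\{\rho>0\}$.}
\end{equation}
We also use the arithmetic-geometric mean inequality
\begin{equation}\label{AG}
A:B\geq n(\det A\det B)^{1/n}
\end{equation}
for positive semi-definite matrices. If $A$ and $B$ are positive definite, equality holds only when $AB$ is a multiple of $I$.

The case $p=1$ of the next theorem is due to Serre \cite{Se}. The case $A=f^kI$ is essentially contained in \cite{CNV,MV}.

\begin{theorem}\label{transport}{\bf [Transport inequality]}
Let $A$ be a bounded measurable field of symmetric positive semi-definite matrices in $\rn$, with bounded support. Set $f=(\det A)^{\frac1{nk}}$. Assume that
$$\dv A=kf^{k-1}F\,dx+\mathfrak m,$$
where $F\in L^p(\rn,\rn)$ and $\mathfrak m$ is a finite vector measure. Then
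\begin{equation}\label{tr}
\|f\|_{L^{p^*}(\rn)}\le\frac{\|F\|_{L^p(\rn)}}{S_{n,p}}+\Big(\frac{|\mathfrak m|(\rn)}{n\omega_n^{1/n}}\Big)^{\frac1k}.
\end{equation}
\end{theorem}

\begin{proof}
By homogeneity, we may assume that $\rho=f^{p^*}$ has integral $1$. Let $g$ be a probability density vanishing outside $B_R$, and let $\varphi$ be as above. By \eqref{AG}, \eqref{MA} and \eqref{exp},
$$A:\nabla^2_a\varphi\geq n\rho\,g(\nabla\varphi)^{-1/n}\qquad\hbox{a.e.\ in $\{\rho>0\}$.}$$
Hence, by \eqref{push}, Fatou's lemma and integration by parts,
\begin{equation}\label{mother}
\begin{split}
n\int_\rn g^{1-\frac1n}\,dy&\le\liminf_{\ep\to0}\int_\rn A:\nabla^2\varphi_\ep\,dx\\
&\le k\int_\rn f^{k-1}|F|\,|\nabla\varphi|\,dx+R\,|\mathfrak m|(\rn).
\end{split}
\end{equation}
If $p=1$, the choice $R=1$ and $g=\omega_n^{-1}\chi_{B_1}$ gives \eqref{tr}.

Let $p>1$. With $U$ as in \eqref{U}, set $f_R=U/\|U\|_{L^{p^*}(B_R)}$ and $g=f_R^{p^*}\chi_{B_R}$. Define
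$$a_R=\Big(\int_{B_R}f_R^{p^*}|y|^{p'}\,dy\Big)^{\frac1{p'}},\qquad\beta_R=\int_{\partial B_R}f_R^k\,d\hh .$$
By H\"older's inequality and \eqref{push}, inequality \eqref{mother} yields
\begin{equation}\label{m1}
n\int_{B_R}f_R^k\,dy\le k\,a_R\|F\|_{L^p(\rn)}+R\,|\mathfrak m|(\rn).
\end{equation}
On the other hand, $-\nabla f_R$ is a positive multiple of $f_R^{p^*/p}|y|^{p'-2}y$. The divergence theorem, applied to $f_R^ky$, and the equality case of H\"older's inequality then give
\begin{equation}\label{m2}
n\int_{B_R}f_R^k\,dy=k\,a_R\|\nabla f_R\|_{L^p(B_R)}+R\,\beta_R .
\end{equation}
It follows that $\|\nabla f_R\|_{L^p(B_R)}\le\|F\|_{L^p(\rn)}$ whenever $\beta_R\geq|\mathfrak m|(\rn)$.

Let $c_R$ be the value of $f_R$ on $\partial B_R$. For $R$ with $\beta_R\geq|\mathfrak m|(\rn)$, inequality \eqref{scalar} applied to $(f_R-c_R)_+$ shows that
\begin{equation}\label{m3}
1\le\|f_R-c_R\|_{L^{p^*}(B_R)}+c_R|B_R|^{\frac1{p^*}}\le\frac{\|F\|_{L^p(\rn)}}{S_{n,p}}+\Big(\frac{\beta_R}{n\omega_n^{1/n}}\Big)^{\frac1k}.
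\end{equation}
The function $R\mapsto\beta_R$ is positive and continuous. It tends to $n\omega_n^{1/n}$ as $R\to0$, and to $0$ as $R\to\infty$. If $0<|\mathfrak m|(\rn)<n\omega_n^{1/n}$, choose $R$ in \eqref{m3} so that $\beta_R=|\mathfrak m|(\rn)$. If $\mathfrak m=0$, let $R\to\infty$. In the remaining case, \eqref{tr} is trivial.
\end{proof}

Theorems \ref{identity} and \ref{transport} reduce Sobolev inequalities for $\E\bu$ to algebraic inequalities for $\Gamma_b$. To state this in the whole space, set
$$D^p=\{\bu\in L^{p^*}(\rn,\rn):|\E\bu|\in L^p(\rn)\}\ \hbox{ if $p>1$,}\qquad D^1=BD(\rn).$$
If $p=1$ and $N$ is a seminorm, $\|N(\E\bu)\|_{L^1(\rn)}$ means the total variation of the measure $\E\bu$ with respect to $N$.

\begin{theorem}\label{principle}{\bf [General principle]}
Let $b>-1$. Let $\mathcal M$ be a linear space of symmetric matrices, and let $N$ be a seminorm on $\mathcal M$ such that
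$$|\Gamma_b(v,M)|\le N(M)\qquad\hbox{for $v\in\rn$ and $M\in\mathcal M$.}$$
Assume that $b$ is admissible for $\bu$, and that $\E\bu$ takes values in $\mathcal M$.
\begin{itemize}
\item[\rm(i)] If $\Omega$ is any open set in $\rn$ and $\bu\in V^p(\Omega)$, then
\begin{equation}\label{pr1}
\|\bu\|_{L^{p^*}(\Omega)}\le\frac{\|N(\E\bu)\|_{L^p(\Omega)}}{(1+b)^{1/n}S_{n,p}}+\bigg(\frac{\int_{\partial^*\Omega}|A_b(\bu)\nu|\,d\hh}{(1+b)^{1/n}\,n\omega_n^{1/n}}\bigg)^{\frac1k}.
\end{equation}
\item[\rm(ii)] If $\bu\in D^p$, then
\begin{equation}\label{pr2}
\|\bu\|_{L^{p^*}(\rn)}\le\frac{\|N(\E\bu)\|_{L^p(\rn)}}{(1+b)^{1/n}S_{n,p}}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{modG}, $|\Gamma_k(v,M)|^2\le((k+1)^2+n-1)|M|^2$. Also, $|A_k(v)\nu|\le(k+1)|v|^k$. Thus \eqref{pr1} contains \eqref{CM}, with explicit constants, for $1\le p<n$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{principle}]
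(i) Apply Theorem \ref{transport} to $A=(1+b)^{-1/n}A_b(\bu)\chi_\Omega$. By \eqref{det}, $f=|\bu|\chi_\Omega$. The divergence of $A$ is given by Theorem \ref{identity}.

(ii) Mollification preserves the assumptions and does not increase the right-hand side of \eqref{pr2}. By Fatou's lemma, we may therefore assume that $\bu$ is smooth and belongs to $L^{p^*}(\rn,\rn)$. Theorem \ref{identity}, applied in balls, shows that $\dv A_b(\bu)=k|\bu|^{k-1}\Gamma_b(\bu,\E\bu)$.

Let $\eta_R(x)=\min\{1,(2-|x|/R)_+\}$. Apply Theorem \ref{transport} to $A=(1+b)^{-1/n}\eta_R^kA_b(\bu)$. Here $f=\eta_R|\bu|$, $\mathfrak m=0$, and
$$(1+b)^{1/n}|F|\le N(\E\bu)+(1+|b|)\,|\bu|\,|\nabla\eta_R| .$$
The $L^p$ norm of the last term is at most $C\|\bu\|_{L^{p^*}(\rn\setminus B_R)}$, by H\"older's inequality. Letting $R\to\infty$ yields \eqref{pr2}.
\end{proof}

\section{Sharp Sobolev type inequalities}\label{sec4}

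We begin with $p=1$. A rigid motion is a field $\br(x)=Qx+a$, with $Q$ skew-symmetric. If $W$ is a bounded set of finite perimeter, then $\E(\br\chi_W)$ is the restriction of $-\br\odot\nu\,\hh$ to $\partial^*W$. In the plane, we write $x^\perp=(-x_2,x_1)$.

\begin{theorem}\label{iso}{\bf [Isoperimetric inequality in $BD$]}
Let $n\geq2$. Then \eqref{main1} holds for every $\bu\in BD(\rn)$. A field $\bu\neq0$ gives equality if and only if, up to a translation of the variable $x$, it has one of the following forms.
\begin{itemize}
\item[\rm(a)] $\bu=a\chi_W$, where $W=\{x:|x|^2-\frac34(x\cdot\hat a)^2<R^2\}$, for some $a\in\rn\setminus\{0\}$ and $R>0$.
\item[\rm(b)] $n=2$ and $\bu=c\,x^\perp\chi_W$, where $W=\{x:\big||x|x-y_0\big|<R\}$, for some $c\neq0$, $y_0\in\R^2$ and $R>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Inequality \eqref{main1} follows from Theorem \ref{principle}(ii), with $b=k=1$, and Lemma \ref{algebra}(i). To discuss equality, write $A=A_1$ and $n'=\frac n{n-1}$. For $v\neq0$, set
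$$H(v)=2^{1/n}|v|^{\frac1{n-1}}\big(I-\tfrac12\hat v\otimes\hat v\big).$$
Then
\begin{equation}\label{AH}
A(v)H(v)=2^{1/n}|v|^{n'}I,\qquad\det H(v)=|v|^{n'}.
\end{equation}

\emph{Step 1. The fields in {\rm(a)} and {\rm(b)} are extremal.}
If $\br=a$ is constant, then $H(\br)=\nabla G$, with
\begin{equation}\label{G1}
G(x)=H(a)x-y_0 .
\end{equation}
If $n=2$ and $\br=c\,x^\perp$, then $H(\br)=\frac{|c|}{\sqrt2}|x|(I+\hat x\otimes\hat x)=\nabla G$, with
\begin{equation}\label{G2}
G(x)=\tfrac{|c|}{\sqrt2}|x|x-y_0 .
\end{equation}
In both cases $y_0$ is arbitrary, and $G$ is a $C^1$ homeomorphism of $\rn$. Up to translations and constant factors, the fields in the statement are exactly the fields $\br\chi_W$ with $W=G^{-1}(B_1)$. By \eqref{AH},
\begin{equation}\label{mass}
\int_W|\br|^{n'}dx=\int_W\det\nabla G\,dx=\omega_n .
\end{equation}
The set $\partial W$ has finite $\hh$-measure. On it, $|G|=1$, and $\nu$ is a positive multiple of $H(\br)G$ wherever $\br\neq0$. Hence $|A(\br)\nu|=A(\br)\nu\cdot G$. By Lemma \ref{algebra}(i), Theorem \ref{identity} and \eqref{AH},
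$$\sqrt2\int_\rn|\E(\br\chi_W)|_1=\int_{\partial^*W}A(\br)\nu\cdot G\,d\hh=\int_WA(\br):\nabla G\,dx=2^{1/n}n\omega_n .$$
Together with \eqref{mass}, this is equality in \eqref{main1}.

\emph{Step 2. Consequences of equality.}
Let $\bu$ be an extremal, normalized so that $\int_\rn|\bu|^{n'}dx=\omega_n$. The measure $\mu=\sqrt2\,|\E\bu|_1$ then has total mass $2^{1/n}n\omega_n$. Let $\varphi$ be the convex function associated with $\rho=|\bu|^{n'}$ and $g=\chi_{B_1}$.

The function $A$ is Lipschitz continuous. Applying Theorem \ref{identity} and Lemma \ref{algebra}(i) to the mollifications of $\bu$, and passing to the limit, we find that $|\dv A(\bu)|\le\mu$ as measures. Since $A(\bu)$ is integrable, it can be tested against the bounded Lipschitz field $\nabla\varphi_\ep$. By \eqref{AG} and \eqref{MA}, we get
\begin{align*}
2^{1/n}n\omega_n&\le\int_\rn A(\bu):\nabla^2_a\varphi\,dx\le\liminf_{\ep\to0}\int_\rn A(\bu):(\nabla^2_a\varphi)_\ep\,dx,\\
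\int_\rn A(\bu):\big[(\nabla^2_a\varphi)_\ep+(\nabla^2_s\varphi)_\ep\big]\,dx&\le\int_\rn|\nabla\varphi_\ep|\,d\mu\le2^{1/n}n\omega_n .
\end{align*}
All these inequalities must be equalities in the limit. In view of the equality case of \eqref{AG}, and since $A(v)\geq|v|I$, we obtain
\begin{gather}
\nabla_a^2\varphi=H(\bu)\qquad\hbox{a.e.\ in $\{\bu\neq0\}$,}\label{e1}\\
\lim_{\ep\to0}\int_\rn(1-|\nabla\varphi_\ep|)\,d\mu=0,\qquad\lim_{\ep\to0}\int_\rn|\bu|_\ep\,d\Delta_s\varphi=0 .\label{e2}
\end{gather}

The subdifferential $\partial\varphi(x)$ is contained in $\overline{B_1}$ for every $x$. The set
$$O=\{x:\partial\varphi(x)\subset B_1\}$$
is open, by the upper semicontinuity of $\partial\varphi$. For the same reason, $\limsup_{\ep\to0}|\nabla\varphi_\ep(x)|<1$ if $x\in O$. Fatou's lemma and \eqref{e2} give $\mu(O)=0$. Thus $\bu$ is a rigid motion in each component of $O$. By \eqref{push}, $\bu=0$ a.e.\ outside $O$.

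Fix a component $V$ of $O$ in which $\bu$ equals a rigid motion $\br(x)=Qx+a$ that is not identically zero. Its zero set $Z$ is either empty, or an affine subspace of codimension at least $2$. By \eqref{e2} and Fatou's lemma,
\begin{equation}\label{e3}
\Delta_s\varphi\big((V\cup\partial^*V)\setminus Z\big)=0,
\end{equation}
because $\liminf_{\ep\to0}|\bu|_\ep\geq\frac12|\br|$ in $V\cup\partial^*V$. Here $\partial^*V$ is taken in any open set where $V$ has locally finite perimeter. By \eqref{e1}, the function $\varphi$ is then smooth in the connected set $V\setminus Z$, and $\nabla^2\varphi=H(\br)$ there.

\emph{Step 3. Identification of $\br$.}
Assume that $n\geq3$. Fix $x\in V\setminus Z$, and let $\xi,\eta$ be orthonormal vectors orthogonal to $\br(x)$. The functions $\hat\br\cdot\xi$ and $\hat\br\cdot\eta$ vanish at $x$. Hence, at this point,
$$2^{1/n}\partial_\xi\big(|\br|^{\frac1{n-1}}\big)=\partial_\xi\partial_\eta\partial_\eta\varphi=\partial_\eta\big(H(\br)\xi\cdot\eta\big)=0 .$$
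The derivative of $|\br|^2$ in the direction $\br$ equals $2Q\br\cdot\br=0$. So $|\br|$ is constant in $V$, and $Q=0$.

If $n=2$, then either $\br$ is constant, or $\br=c\,x^\perp$ after a translation. In all cases, $Z$ contains at most one point, and $\nabla\varphi=G$ in $V\setminus Z$, with $G$ of the form \eqref{G1} or \eqref{G2}.

\emph{Step 4. Identification of $V$.}
Set $W=G^{-1}(B_1)$. This is a connected open set containing $V\setminus Z$. Let $x\in W\cap\partial V$. Then $\partial\varphi(x)$ contains $G(x)$. Since $x\notin O$, it also contains a unit vector. Its diameter is therefore at least $1-|G(x)|$.

As $r\to0^+$, the functions $z\mapsto(\varphi(x+rz)-\varphi(x))/r$ converge locally uniformly to the support function $h$ of $\partial\varphi(x)$. Consequently,
$$\liminf_{r\to0^+}\frac{\Delta\varphi(x+B_r)}{r^{n-1}}\geq\Delta h(B_1)=\int_{\partial B_1}h\,d\hh\geq c_n(1-|G(x)|)$$
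for some $c_n>0$. By the density theorem \cite[Theorem 2.56]{AFP}, the measure $\Delta\varphi$ bounds a positive multiple of $(1-|G|)\hh$ on $W\cap\partial V$.

This has two consequences. First, $W\cap\partial V$ has locally finite $\hh$-measure in $W$, so that $V$ has locally finite perimeter in $W$. Second, since $W\cap\partial V$ is Lebesgue negligible, the same bound holds with $\Delta_s\varphi$ in place of $\Delta\varphi$. By \eqref{e3}, $\hh(W\cap\partial^*V)=0$.

As $W$ is connected, $V=W$ up to a null set. By \eqref{mass} and our normalization, $\bu$ vanishes a.e.\ outside $W$. Thus $\bu=\br\chi_W$.
\end{proof}

\begin{theorem}\label{endpoint}{\bf [Endpoint inequality in arbitrary domains]}
Let $\Omega$ be any open set in $\rn$, $n\geq2$. Then
\begin{equation}\label{dom1}
\|\bu\|_{L^{\frac n{n-1}}(\Omega)}\le K_n\int_\Omega|\E\bu|_1\,dx+K_n\int_{\partial^*\Omega}|\bu\odot\nu|_1\,d\hh
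\end{equation}
for every $\bu\in V^1(\Omega)$. The first constant is optimal in every nonempty $\Omega$. The second is optimal if $\Omega$ is one of the sets $W$ of Theorem \ref{iso}.
\end{theorem}

\begin{proof}
Combine Theorem \ref{principle}(i) with Lemma \ref{algebra}(i). For the first constant, test with mollifications of an extremal from Theorem \ref{iso}, supported in $\Omega$. For the second, test with the rigid motion associated with $W$.
\end{proof}

By duality, Theorem \ref{iso} solves the symmetric divergence equation with an optimal uniform bound.

\begin{corollary}\label{load}{\bf [Limit loads]}
For every ${\bf f}\in L^n(\rn,\rn)$ there is a symmetric matrix field $\sigma$ such that $\dv\sigma={\bf f}$ and
$$\Big(|\sigma|^2-\frac{(\tr\sigma)^2}{n+1}\Big)^{1/2}\le K_n\|{\bf f}\|_{L^n(\rn)}\qquad\hbox{a.e.\ in $\rn$.}$$
The constant $K_n$ is optimal.
\end{corollary}

\begin{proof}
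The left-hand side is the norm dual to $|\cdot|_1$. Apply the Hahn--Banach theorem in $L^1$ to the functional $\E\bu\mapsto-\int_\rn{\bf f}\cdot\bu\,dx$, where $\bu\in C_0^\infty(\rn,\rn)$. A smaller constant would improve \eqref{main1} for these fields. Testing with mollified extremals shows that this is impossible.
\end{proof}

For $n=2$, the corollary says that an infinite von Mises plate, with yield stress $\tau$ in shear, carries every in-plane load with $\|{\bf f}\|_{L^2}\le\sqrt{8\pi}\,\tau$. The factor $\sqrt{8\pi}$ cannot be increased.

\begin{remark}\label{incomp}
For incompressible fields $|\E\bu|_1=|\E\bu|$, so \eqref{main1} holds with the Euclidean norm. The best constant in this class lies between $\frac{n-1}{n+2}K_n$ and $K_n$. Indeed, let $\bu=Qx\,\chi_{B_1}$, where $Q$ rotates $\lfloor n/2\rfloor$ mutually orthogonal planes with unit speed. Then $\dv\bu=0$, and
$$\sqrt2\int_\rn|\E\bu|\le n\omega_n,\qquad\int_\rn|\bu|^{\frac n{n-1}}dx\geq\int_\rn|\bu|^2dx\geq\frac{n-1}{n+2}\,\omega_n .$$
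For $n=3$, the exact quotient for this field is
$$\frac{\sqrt2}{\pi^2}\Big(\frac{4\pi}9\int_0^\pi\sin^{5/2}t\,dt\Big)^{2/3}=0.228\ldots,$$
whereas $K_3=0.232\ldots$.
\end{remark}

We now allow $p>1$. The extremals in the next two theorems are obtained from $U$ by a change of variables. Set $\gamma=\frac n{n-p}$. Given a radial function $f$ in $\rn$, define
\begin{equation}\label{uf}
\bu_f(x)=f\big(|x|^{\gamma-1}x\big)\,x .
\end{equation}
This field is irrotational. If $y=|x|^{\gamma-1}x$, then $dy=\gamma|x|^{p^*}dx$ and $|y|^p=|x|^{p^*}$. Moreover,
$$|\E^D\bu_f(x)|=\sqrt{\tfrac{n-1}n}\,\gamma\,|y|\,|\nabla f(y)| .$$
Therefore,
\begin{equation}\label{change}
\begin{split}
\|\bu_f\|_{L^{p^*}(\rn)}&=\gamma^{-\frac1{p^*}}\|f\|_{L^{p^*}(\rn)},\\
\|\E^D\bu_f\|_{L^p(\rn)}&=\sqrt{\tfrac{n-1}n}\,\gamma^{1-\frac1p}\|\nabla f\|_{L^p(\rn)}.
\end{split}
\end{equation}
For $\bu=\bu_f$, inequality \eqref{main3} is thus exactly \eqref{scalar}. Define
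\begin{equation}\label{ustar}
\bu_*(x)=\frac{x}{\big(1+|x|^{\frac{np}{(n-p)(p-1)}}\big)^{\frac{n-p}p}}\ \hbox{ if $p>1$,}\qquad\bu_*(x)=x\,\chi_{B_1}(x)\ \hbox{ if $p=1$.}
\end{equation}
This is $\bu_f$ with $f=U$ or $f=\chi_{B_1}$, respectively. It belongs to $D^p$, and gives equality in \eqref{main3}.

In the plane, $\bu\mapsto\bu^\perp$ maps irrotational fields to incompressible ones, and
\begin{equation}\label{perp}
|\E(\bu^\perp)|=|\E^D\bu|\qquad\hbox{if $\bu$ is irrotational.}
\end{equation}
The constants in \eqref{main2} and \eqref{main3} agree when $n=2$.

\begin{theorem}\label{plane}{\bf [Plane fields]}
Let $n=2$. Assume that one of the following holds.
\begin{itemize}
\item[\rm(i)] $1\le p\le\frac43$, $\lambda=0$, and only incompressible fields are considered.
\item[\rm(ii)] $1\le p<\frac43$ and $\lambda\geq\frac p{4-3p}$.
\end{itemize}
Then
\begin{equation}\label{pl1}
\|\bu\|_{L^{p^*}(\R^2)}\le\frac{\sqrt{2-p}}{S_{2,p}}\,\big\||\E\bu|_\lambda\big\|_{L^p(\R^2)}
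\end{equation}
for $\bu\in D^p$, with equality for the vortex $\bu_*^\perp$. Moreover, in any open set $\Omega\subset\R^2$,
\begin{equation}\label{pl2}
\|\bu\|_{L^{p^*}(\Omega)}\le\frac{\sqrt{2-p}}{S_{2,p}}\,\big\||\E\bu|_\lambda\big\|_{L^p(\Omega)}+\bigg(\sqrt{\frac{2-p}{8\pi}}\int_{\partial^*\Omega}|A_k(\bu)\nu|\,d\mathcal H^1\bigg)^{\frac1k}
\end{equation}
for $\bu\in V^p(\Omega)$. The first constant in \eqref{pl2} is optimal in every nonempty $\Omega$. The second is optimal in a disc.
\end{theorem}

\begin{remark}
If $\bu$ is tangent to the boundary, the last integrand in \eqref{pl2} is $|\bu|^k$. Then \eqref{pl2} has precisely the form \eqref{CM}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{plane}]
Apply Theorem \ref{principle} with $b=k$, together with Lemma \ref{algebra}(ii), and note that $1+k=\frac2{2-p}$.

By \eqref{perp}, equality holds in \eqref{pl1} for $\bu_*^\perp$. The constant in \eqref{scalar} is approached by smooth radial functions $f$ supported in an arbitrarily small ball. By \eqref{change}, translates of the incompressible fields $\bu_f^\perp$ show that the first constant in \eqref{pl2} is optimal.

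If $\Omega=B_1$ and $\bu=x^\perp$, then $\E\bu=0$. Since $p^*=2k$, both sides of \eqref{pl2} equal $(\pi/(k+1))^{1/(2k)}$.
\end{proof}

\begin{remark}
For $p=1$, the condition $\lambda\geq1$ in (ii) cannot be relaxed. Let $0\le\lambda<1$ and $s=\sqrt{2+2\lambda}$. Let $W$ be the ellipse with semi-axis $s$ along $e_1$ and semi-axis $1$ along $e_2$. For $\bu=e_1\chi_W$, one has $\|\bu\|_{L^2}=\sqrt{\pi s}$ and $\int_{\R^2}|\E\bu|_\lambda=\sqrt2\,\pi s$. The quotient is $1/\sqrt{2\pi s}$, which exceeds $1/(2\sqrt\pi)$.
\end{remark}

\begin{theorem}\label{irrot}{\bf [Irrotational fields]}
Let $n\geq2$ and $1\le p\le p_n$, with $p_n$ as in \eqref{pn}. Then \eqref{main3} holds for every irrotational field $\bu\in D^p$, with equality for $\bu_*$. Moreover, let $C_{n,p}$ be the constant in \eqref{main3}. Then, in any open set $\Omega\subset\rn$,
\begin{equation}\label{ir2}
\|\bu\|_{L^{p^*}(\Omega)}\le C_{n,p}\|\E^D\bu\|_{L^p(\Omega)}+\bigg(\frac{\int_{\partial^*\Omega}|A_{-p/n}(\bu)\nu|\,d\hh}{(1-\frac pn)^{1/n}\,n\omega_n^{1/n}}\bigg)^{\frac1k}
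\end{equation}
for every irrotational field $\bu\in V^p(\Omega)$. The first constant in \eqref{ir2} is optimal in every nonempty $\Omega$. The second is optimal in a ball.
\end{theorem}

\begin{proof}
Apply Theorem \ref{principle} with $b=-p/n$, together with Lemma \ref{algebra}(iii). The resulting constant is
$$\frac{n-p}{\sqrt{n(n-1)}}\cdot\frac1{(1-\frac pn)^{1/n}S_{n,p}}=C_{n,p}.$$
Its optimality follows from \eqref{change}, as in the previous proof.

If $\Omega=B_1$ and $\bu=x$, then $\E^D\bu=0$, and $|A_{-p/n}(\bu)\nu|=1/\gamma$ on $\partial B_1$. Both sides of \eqref{ir2} then equal $(\omega_n/\gamma)^{1/p^*}$.
\end{proof}

\begin{corollary}\label{second}{\bf [Second-order Sobolev inequality]}
Let $n\geq5$. Then
\begin{equation}\label{H2}
\|\nabla\psi\|_{L^{\frac{2n}{n-2}}(\rn)}\le\frac{(1-\frac2n)^{1-\frac1n}}{S_{n,2}}\,\|\Delta\psi\|_{L^2(\rn)}
\end{equation}
for every $\psi$ in the completion of $C_0^\infty(\rn)$ with respect to $\|\Delta\psi\|_{L^2(\rn)}$. Equality holds if
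$$\nabla\psi(x)=x\,\big(1+|x|^{\frac{2n}{n-2}}\big)^{-\frac{n-2}2}.$$
\end{corollary}

\begin{proof}
With $j=n-1$, the condition $p_n\geq2$ reads $2j(j+1)(j-1)^2\geq(j^2+1)^2$. It holds for $j\geq4$. Since $\|\nabla^2\psi\|_{L^2}=\|\Delta\psi\|_{L^2}$, we have
$$\|\E^D\nabla\psi\|_{L^2}^2=\tfrac{n-1}n\|\Delta\psi\|_{L^2}^2 .$$
Apply Theorem \ref{irrot} to $\bu=\nabla\psi$.
\end{proof}

Our last remark shows that radial fields are not optimal for every $p$.

\begin{remark}\label{break}
Let $\frac43\le p<n$, and set $\bu_j=\nabla\partial_j\Delta^{-1}U$ for $j=1,\dots,n$. These fields are irrotational, and $\sum_j\bu_j\cdot e_j=U$. By symmetry,
$$\|\bu_1\|_{L^{p^*}}\geq\tfrac1n\|U\|_{L^{p^*}}.$$
By the Calder\'on--Zygmund theorem, $\|\nabla\bu_1\|_{L^p}\le c\,\|\nabla U\|_{L^p}$, with $c$ depending only on $n$ in this range of $p$. The best constant for irrotational fields is therefore at least $1/(cnS_{n,p})$. On the other hand, $C_{n,p}S_{n,p}\to0$ as $p\to n$. Thus \eqref{main3} fails for $p$ close to $n$. By \eqref{perp}, so does \eqref{main2} for $p$ close to $2$.

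If $n=3$ and $p=2$, then $\|\dv\bu_1\|_{L^2}=3^{-1/2}\|\nabla U\|_{L^2}$. Hence the best constant in \eqref{H2} is at least $3^{-1/2}/S_{3,2}$. By \eqref{change}, the best constant among radial functions is $3^{-2/3}/S_{3,2}$, which is smaller. Radial functions are thus optimal in the second-order inequality for $n\geq5$, and are not optimal for $n=3$. The case $n=4$, where $p_4=1.96\ldots$, is not decided by our method.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{Au} T. Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, \emph{J. Differential Geom.} 11 (1976), 573--598.

\bibitem{BC} D. Breit, A. Cianchi, Symmetric gradient Sobolev spaces endowed with rearrangement-invariant norms, \emph{Adv. Math.} 391 (2021), 107954.

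\bibitem{Br} Y. Brenier, Polar factorization and monotone rearrangement of vector-valued functions, \emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem{Ca} G. Cassese, Korn's inequality from the viewpoint of calculus of variations, arXiv:2603.22431.

\bibitem{CM} A. Cianchi, V. G. Maz'ya, Sobolev inequalities for the symmetric gradient in arbitrary domains, \emph{Nonlinear Anal.} 194 (2020), 111515.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret, C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities, \emph{Adv. Math.} 182 (2004), 307--332.

\bibitem{FF} H. Federer, W. H. Fleming, Normal and integral currents, \emph{Ann. of Math.} 72 (1960), 458--520.

\bibitem{FMP} A. Figalli, F. Maggi, A. Pratelli, A mass transportation approach to quantitative isoperimetric inequalities, \emph{Invent. Math.} 182 (2010), 167--211.

\bibitem{GRV} F. Gmeineder, B. Rai\c t\u a, J. Van Schaftingen, On limiting trace inequalities for vectorial differential operators, arXiv:1903.08633.

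\bibitem{Gr} M. Gromov, Isoperimetric inequalities in Riemannian manifolds, appendix to V. D. Milman, G. Schechtman, \emph{Asymptotic theory of finite-dimensional normed spaces}, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{JK} W. Jin, R. V. Kohn, Singular perturbation and the energy of folds, \emph{J. Nonlinear Sci.} 10 (2000), 355--390.

\bibitem{MV} F. Maggi, C. Villani, Balls have the worst best Sobolev inequalities, \emph{J. Geom. Anal.} 15 (2005), 83--121.

\bibitem{Ma} V. G. Maz'ya, Classes of domains and imbedding theorems for function spaces, \emph{Soviet Math. Dokl.} 1 (1960), 882--885.

\bibitem{Mc1} R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{Mc2} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997), 153--179.

\bibitem{Or} D. Ornstein, A non-inequality for differential operators in the $L_1$ norm, \emph{Arch. Rational Mech. Anal.} 11 (1962), 40--49.

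\bibitem{Se} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1209--1234.

\bibitem{SV} D. Spector, J. Van Schaftingen, Optimal embeddings into Lorentz spaces for some vector differential operators via Gagliardo's lemma, \emph{Rend. Lincei Mat. Appl.} 30 (2019), 413--436.

\bibitem{St} M. J. Strauss, Variations of Korn's and Sobolev's inequalities, in \emph{Partial differential equations}, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973, 207--214.

\bibitem{Ta} G. Talenti, Best constant in Sobolev inequality, \emph{Ann. Mat. Pura Appl.} 110 (1976), 353--372.

\bibitem{Te} R. Temam, \emph{Mathematical problems in plasticity}, Gauthier-Villars, 1985.

\bibitem{VS} J. Van Schaftingen, Limiting Sobolev inequalities for vector fields and canceling linear differential operators, \emph{J. Eur. Math. Soc.} 15 (2013), 877--921.

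\end{thebibliography}

\end{document}
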